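# The inviscid limit holds in degenerate lakes, whatever the boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the viscous lake equations converge to the inviscid ones, in the energy norm and on every time interval, when the depth vanishes at the shore. This holds for the no-slip condition, with no analyticity, symmetry or Kato-type hypothesis. In fact the proof uses no boundary condition on the tangential velocity, only the energy inequality. It covers every power-law shore, lakes with islands, and all data with bounded potential vorticity. We also construct global Lipschitz inviscid solutions whose vorticity reaches the shore, and find optimal convergence rates. For a beach of nonzero slope the optimal rate is $\mu|\log\mu|^{1/2}$.

## 1. Introduction

In a lake $\Omega\subset\mathbb R^2$ of depth $b(x)$, the viscous lake equations are
$$
\partial_tu^\mu+u^\mu\cdot\nabla u^\mu+\nabla p^\mu=\frac\mu b\operatorname{div}\big(b(2Du^\mu+\lambda\operatorname{div}u^\mu\,\mathbb I)\big),\qquad \operatorname{div}(bu^\mu)=0, \tag{1.1}
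$$
with $bu^\mu\cdot n=0$ on $\partial\Omega$. Here $D$ is the symmetric gradient and $\lambda\ge-1$ is fixed. The model of [AL] has $\lambda=2$, and that of [LS, JNW] has $\lambda=-1$. For $\mu=0$ we get the inviscid lake equations, which transport the potential vorticity $\omega=b^{-1}\operatorname{curl}u$.

### Previous results

For $b=1$, (1.1) is the Navier–Stokes system. Its inviscid limit under the no-slip condition is a classical open problem. Convergence is known under Kato's dissipation hypothesis [K] and for special data, such as analytic or symmetric data; see [MM]. Vasseur and Yang [VY] gave an unconditional bound on the error, but it does not tend to zero with $\mu$.

For degenerate lakes, $b\sim\operatorname{dist}(\cdot,\partial\Omega)^\alpha$ with $\alpha>0$, the best results I know are the following.

* Bresch and Métivier [BM] proved inviscid well-posedness for $\omega_0\in L^\infty$. Lacave, Nguyen and Pausader [LNP] allowed islands.
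* Jiu, Niu and Wu [JNW] obtained the inviscid limit for $\alpha\ge2$, simply connected $\Omega$ and $\omega_0\in L^q$, $q>2$, under the slip condition $\operatorname{curl}u^\mu|_{\partial\Omega}=0$.
* Al Taki and Lacave [AL] constructed global classical inviscid solutions for simply connected $\Omega$ and $\omega_0\in C^1_c(\Omega)$. For these data and $\alpha<1/2$, they proved that the viscous solutions of [A] converge at rate $\mu^{1/2}$ under a Navier condition. Their friction term vanishes when $\alpha>0$, so this condition is stress-free.

These results leave out the no-slip problem. They also give no inviscid limit for $1/2\le\alpha<2$, a range containing the ordinary beach $\alpha=1$.

### Setting

Let $\Omega$ be bounded, connected and smooth, possibly with islands. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, and fix a small $\delta_0=\delta_0(\Omega)\in(0,1)$. We assume $b=c\,\beta(d)$, where $c\in C^\infty(\overline\Omega)$ and $\beta\in C^\infty(0,\infty)$ are positive and
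$$
\beta(0^+)=0,\qquad \beta=1\text{ on }[\delta_0,\infty),\qquad 0\le y\beta'\le\Lambda\beta,\qquad y^2|\beta''|\le\Lambda\beta. \tag{B}
$$
Since $c$ is arbitrary, this restricts $b$ only near the shore. It allows $\beta=y^\alpha$ near $0$ for any $\alpha>0$, and also $\beta=1/\log(1/y)$. Unless stated otherwise, constants depend only on $\Omega,c,\Lambda,\lambda$.

Write $(v,w)=\int_\Omega b\,v\cdot w$, with norm $\|\cdot\|$, and set
$$
H=\{v:\ \|v\|<\infty,\ (v,\nabla\varphi)=0\ \ \forall\varphi\in H^1(\Omega)\},\qquad V=\{v\in H:\|\nabla v\|<\infty\},
$$
$$
a(v,w)=\int_\Omega b\,(2Dv:Dw+\lambda\operatorname{div}v\operatorname{div}w).
$$

**Definition.** An *energy solution* of (1.1) is a field $u^\mu\in C_{\rm weak}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ with two properties. First,
$$
(u^\mu,v)\big|_0^t=\int_0^t\big[(u^\mu,\partial_tv+u^\mu\cdot\nabla v)-\mu a(u^\mu,v)\big] \tag{1.2}
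$$
for every space-time Lipschitz field $v$ with values in $H$ that *vanishes near the shore*. Second, for all $t$,
$$
\mathcal D(t):=\tfrac12\|u_0^\mu\|^2-\tfrac12\|u^\mu(t)\|^2-\mu\int_0^ta(u^\mu,u^\mu)\ge0. \tag{1.3}
$$

No tangential boundary condition is imposed. The class therefore contains the Leray solutions for no slip, for any nonnegative friction law, and for mixed conditions.

In particular, Hopf's Galerkin scheme with smooth compactly supported fields gives a *no-slip* energy solution for each $u_0^\mu\in H$. These fields are dense in $H$ by (2.4) below, and (1.2) requires only interior compactness. If $1/b\in L^1$, for instance if $\alpha<1$, then $V\subset W^{1,1}(\Omega)$ and this solution has zero trace. It then has, in general, a boundary layer of amplitude one.

We call an energy solution *stress-free* if (1.2) also holds for test fields that do not vanish near the shore, as in [AL].

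A *Yudovich solution* is a Lipschitz map $u:[0,\infty)\to H$ with $\omega\in L^\infty((0,\infty)\times\Omega)$ and
$$
(\partial_tu+b\omega u^\perp,v)=0\qquad\text{for all }v\in H\text{ and a.e. }t. \tag{1.4}
$$
For a space-time Lipschitz field, (1.4) says that $\partial_tu+u\cdot\nabla u\perp H$.

### New results

**Theorem 1 (inviscid limit).** *Assume (B). Let $u$ be a Yudovich solution with $\|u_0\|+\|\omega_0\|_\infty\le R$. Let $0<\mu\le1$, and let $u^\mu$ be any energy solution with $\|u^\mu_0-u_0\|\le1$. Put*
$$e_0=\|u_0^\mu-u_0\|^2+\mu+\beta(\mu).$$

*(i) There is $C_R$ such that, with $\sigma(t)=\exp(-C_R(1+t))$,*
$$\|u^\mu(t)-u(t)\|^2\le C_R\,e_0^{\sigma(t)}\qquad\text{for all }t\ge0.$$

*(ii) If $\omega_0$ is Lipschitz, then, with $C$ depending also on $R$, $T$ and $\|\nabla\omega_0\|_\infty$,*
$$\sup_{t\le T}\|u^\mu(t)-u(t)\|^2+\mu\int_0^Ta(u^\mu,u^\mu)\le Ce_0.$$

The proof needs the following inviscid theory. Its Lipschitz part is new even for power laws, since $\omega_0$ need not vanish near the shore.

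**Theorem 2 (inviscid solutions).** *Assume (B), and let $u_0\in H$ with $\|u_0\|+\|\omega_0\|_\infty\le R$. There is a unique Yudovich solution. It satisfies $\|u(t)\|=\|u_0\|$ and $\|\omega(t)\|_\infty\le\|\omega_0\|_\infty$.*

*If $\omega_0$ is Lipschitz, then $u$ and $\omega$ are Lipschitz on $[0,T]\times\overline\Omega$ for every $T$. With $A=A(R)$ and $L(t)=(e+\|\nabla\omega_0\|_\infty)^{\exp(At)}$,*
$$
\|u\|_\infty\le A,\qquad\|\nabla u\|_\infty\le A\log L(t),\qquad\|\nabla\omega\|_\infty\le L(t),\qquad\|\partial_tu\|_\infty\le CAL(t). \tag{1.5}
$$

For power laws we can say more. For $0<\mu\le1/2$ set
$$
\rho_\alpha(\mu)=\begin{cases}\mu^{(3+\alpha)/4},&0<\alpha<1,\\ \mu|\log\mu|^{1/2},&\alpha=1,\\ \mu,&\alpha>1.\end{cases}
$$

**Theorem 3 (optimal rates).** *Let $\beta=y^\alpha$ near $0$, and let $\omega_0$ be Lipschitz. Let $u^\mu$ be an energy solution, assumed stress-free if $\alpha<1$. Then, with $C$ independent of $\mu$ and $u^\mu$,*
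$$\sup_{t\le T}\|u^\mu-u\|\le C\big(\|u_0^\mu-u_0\|+\rho_\alpha(\mu)\big).$$
*For each $\alpha$, the order $\rho_\alpha$ is attained in a disc with $u_0^\mu=u_0$. For $\alpha<1$, the no-slip solution with the same datum has error at least $C^{-1}\mu^{(1+\alpha)/4}$ for small $\mu$.*

Theorem 1 is uniform in the profile. It therefore applies to a Navier–Stokes flow whose wall is bevelled on any scale $h\gg\mu$.

**Corollary 4.** *Let $\Omega$ be simply connected, and let $u^E$ be a solution of the Euler equations with Lipschitz initial vorticity. Fix $\beta$ satisfying (B) and take $b=\beta(d/h)$, so that (1.1) is exactly Navier–Stokes in $\{d>h\}$. If $h\to0$, $\mu/h\to0$ and $\|u_0^\mu-u^E_0\|\to0$, then any energy solutions satisfy $\sup_{t\le T}\|u^\mu-u^E\|\to0$.*

This parallels the known convergence for Navier slip lengths much larger than $\mu$; see [BGP].

The vertical wall $b=1$ is not settled here. Nor is the exact no-slip rate for $\alpha<1$, which we place between $\mu^{(1+\alpha)/4}$ and $\mu^{\alpha/2}$.

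### Method

We use Kato's corrector [K] in a layer of width $\delta\sim\mu$. Its viscous cost is $\mu\beta(\delta)/\delta$, which tends to zero because the depth does. The nonlinear layer term is absorbed by the dissipation, as in Masmoudi's work on anisotropic viscosity [M].

Such an absorption normally uses Hardy's inequality, and hence the no-slip condition. Lemma 5 replaces it by a two-dimensional cancellation: the leading part of the Reynolds stress is an exact tangential derivative. Sections 4 and 5 give an elementary inviscid theory, independent of the kernel estimates in [BM, AL].

## 2. Estimates near the shore

Near a component $\Gamma$ of $\partial\Omega$, write $x=\gamma(s)+y\,n(s)$. Here $s$ is arclength, $y=d$, $\tau=\gamma'$, and $n=\tau^\perp$ points inward. Then $dx=J\,ds\,dy$, with $J$ smooth and $1/2\le J\le2$ for $y\le\delta_0$. Put $B(y)=\int_0^y\beta$. By (B),
$$
B(y)\le y\beta(y),\qquad \beta(ty)\ge t^\Lambda\beta(y)\quad(0<t\le1). \tag{2.1}
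$$
If $F$ is locally absolutely continuous and $\beta F$, $BF'$ are integrable, then
$$
F(y)-\frac1{B(y)}\int_0^y\beta F=\frac1{B(y)}\int_0^yBF'. \tag{2.2}
$$
This is integration by parts: $B|F|\le y\beta|F|$ tends to zero along a sequence $y\to0$.

For $v\in H$, the extension of $bv$ by zero is divergence-free in $\mathbb R^2$. Thus $bv=\nabla^\perp\psi_v$, with $\psi_v$ constant on each boundary component. Normalize $\psi_v|_\Gamma=0$. Then $\|\psi_v\|_{H^1(\Omega)}\le C\|v\|$, and near $\Gamma$
$$
\psi_v=-\int_0^ybv_\tau,\qquad Jb\,v_n=\partial_s\psi_v. \tag{2.3}
$$

Fix a smooth $\theta$ with $0\le\theta\le1$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $\delta<\delta_0$ let $\theta_\delta(y)=\theta(y/\delta)$. Define $T_\delta v=v$ in $\{d\ge\delta\}$, and near each component set
$$T_\delta v=b^{-1}\nabla^\perp(\theta_\delta\psi_v)=\theta_\delta v-\theta_\delta'\,\frac{\psi_v}b\,\tau.$$
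Then $T_\delta v\in H$ vanishes near the shore. From (2.1), (2.3) and $\psi_v^2\le CB\int_0^y\beta|v|^2$ we get
$$
\|T_\delta v-v\|\le C\|v\mathbf 1_{d<\delta}\|,\qquad\|T_\delta v\|_\infty\le C\|v\|_\infty. \tag{2.4}
$$

**Lemma 5 (Reynolds stress).** *Let $w\in V$. For a.e. $y<\delta_0$ and every Lipschitz function $g$ on $\Gamma$,*
$$
\Big|\int_\Gamma g\,(Jb\,w_\tau w_n)(s,y)\,ds\Big|\le C\|g\|_\infty\,y\,\|\nabla w\|^2+C\|g\|_{W^{1,\infty}}\|w\mathbf 1_{d<y}\|^2.
$$

*Proof.* Let $W=cw_\tau$ and $m=B^{-1}\int_0^y\beta W$. By (2.3), $Jbw_n=-Bm_s$. Write $W=(W-m)+m$ and integrate $mm_s$ by parts along the closed curve $\Gamma$. The integral in question equals
$$
-B\int_\Gamma\frac gc\,(W-m)\,m_s\,ds+\frac B2\int_\Gamma\Big(\frac gc\Big)_s m^2\,ds.
$$
By Cauchy–Schwarz,
$$Bm^2\le\int_0^y\beta W^2,\qquad Bm_s^2\le\int_0^y\beta W_s^2.$$
By (2.1) and (2.2), $|W-m|\le yB^{-1}\int_0^y\beta|W_y|$, and hence
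$$B(W-m)^2\le y^2\int_0^y\beta W_y^2.$$
These three bounds prove the lemma. ∎

**Lemma 6 (Korn inequality).** *For $w\in V$, $\ \|\nabla w\|^2\le C\big(a(w,w)+\|w\|^2\big)$.*

*Proof.* The domains $\Omega_y=\{d>y\}$, $0<y\le\delta_0$, are uniformly smooth. So Korn's second inequality [N],
$$\int_{\Omega_y}|\nabla w|^2\le C\int_{\Omega_y}(|Dw|^2+|w|^2),$$
holds with a uniform constant. Integrating against $\beta'(y)\,dy$ gives $\|\nabla w\|^2\le C(\|Dw\|^2+\|w\|^2)$.

Let $S=Dw-\frac12\operatorname{div}w\,\mathbb I$, so that $a(w,w)=2\|S\|^2+(1+\lambda)\|\operatorname{div}w\|^2$. It remains to bound $\operatorname{div}w=-w\cdot\nabla\log b$ by $S$ and $w$. This is immediate for $d\ge\delta_0$. Near the shore,
$$Sn\cdot n=\beta^{-1/2}\partial_y(\beta^{1/2}w_n)+O(|w|).$$
The previous proof gives $\beta w_n^2\le Cy\int_0^y\beta W_s^2$, which tends to zero as $y\to0$ for a.e. $s$. The one-dimensional Hardy inequality, applied to $\beta^{1/2}w_n$, therefore yields
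$$\iint\beta\,w_n^2/y^2\le C(\|S\|^2+\|w\|^2).$$
Since $|\operatorname{div}w|\le\Lambda|w_n|/y+C|w|$, we are done. ∎

**Lemma 7 (corrector).** *Let $u\in H$ be Lipschitz, $U=\|u\|_\infty$ and $\ell=U+\|\nabla u\|_\infty$. Then $|u_n|\le C\ell y$. The field $z=T_\delta u-u$ is supported in $\{d\le\delta\}$ and satisfies*
$$
|z|\le CU,\qquad|\nabla z|\le C(U/\delta+\ell),\qquad|T_\delta u\cdot\nabla z|\le CU\ell. \tag{2.5}
$$
*Moreover, for every $w\in V$,*
$$
|(w\cdot\nabla z,w)|\le CU\delta\|\nabla w\|^2+C\ell\|w\mathbf 1_{d<\delta}\|^2. \tag{2.6}
$$

*Proof.* Let $\psi=\psi_u$. By (2.1) and (2.3),
$$|\psi/b|\le CUy,\qquad|\partial_s(\psi/b)|+|u_n|\le C\ell y.$$
Thus $|z|\le CU$ and $|\partial_sz|\le C\ell$. Differentiating in $y$ gives
$$
\partial_yz=(\theta_\delta-1)\partial_yu+\theta_\delta'u_n\,n+G\tau,\qquad G=2\theta_\delta'u_\tau+(\theta_\delta'\,\partial_y\log b-\theta_\delta'')\frac\psi b.
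$$
The first two terms of $\partial_yz$ are $O(\ell)$. Since $\partial_y\log b=\beta'/\beta+\partial_y\log c$, we have $|G|\le CU/\delta$ and $|G_s|\le C\ell/\delta$. So for any vector $w$,
$$w\cdot\nabla z=Gw_n\tau+O(\ell|w|)\mathbf 1_{d<\delta}.$$
This gives (2.5), because $|(T_\delta u)_n|\le C\ell y$. For (2.6), apply Lemma 5 with $g=G(\cdot,y)$ and integrate over $0<y<\delta$. ∎

## 3. The relative energy estimate

Given an energy solution, put
$$\mathcal E[u](t)=\tfrac12\|u^\mu(t)-u(t)\|^2+\mathcal D(t).$$
Including the defect $\mathcal D$ lets us restart the estimate at any time.

**Proposition 8.** *Let $u$ be a Lipschitz field on $[t_1,t_2]\times\overline\Omega$, with values in $H$, such that $\partial_tu+u\cdot\nabla u\perp H$. Suppose $|u|\le U$ and $|\nabla u|+|\partial_tu|\le L$, where $U,L\ge1$. For $\mu\le1$ and $t\in[t_1,t_2]$,*
$$
\mathcal E[u](t)+\mu\int_{t_1}^ta(u^\mu,u^\mu)\le C\exp\Big(C_*\int_{t_1}^t\|\nabla u\|_\infty\Big)\big(\mathcal E[u](t_1)+\beta(\mu)+\mu L^2\big).
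$$
*Here $C$ depends also on $U$ and $t_2-t_1$, while $C_*\ge2$ does not.*

*Proof.* Let $v$ be any Lipschitz field with values in $H$ for which (1.2) holds, and let $w=u^\mu-v$. By (1.3),
$$\mathcal E[v]=\tfrac12\|u_0^\mu\|^2-\mu\int_0^ta(u^\mu,u^\mu)-(u^\mu,v)+\tfrac12\|v\|^2.$$
This is absolutely continuous by (1.2). Since $(u^\mu\cdot\nabla v,v)=0$, differentiation gives
$$
\frac d{dt}\mathcal E[v]+\mu a(w,w)=-\mu a(v,w)-(\partial_tv+v\cdot\nabla v,w)-(w\cdot\nabla v,w). \tag{3.1}
$$

Take $v=T_\delta u=u+z$. We bound the three terms on the right.

By (2.5),
$$\mu|a(v,w)|\le\tfrac\mu2a(w,w)+\tfrac\mu2a(v,v),\qquad a(v,v)\le C_U\big(L^2+\beta(\delta)/\delta\big).$$

Since $w\in H$, the second term equals $-(F,w)$, where $F=\partial_tz+z\cdot\nabla u+v\cdot\nabla z$. By (2.4) and (2.5), $|F|\le C_UL\mathbf 1_{d\le\delta}$. Hence
$$|(F,w)|\le\|w\|^2+C_U\delta L^2.$$

By (2.6) and Lemma 6,
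$$|(w\cdot\nabla v,w)|\le C_1U\delta\,a(w,w)+C(U+\|\nabla u\|_\infty)\|w\|^2.$$

Choose $\delta=\mu\min\{\delta_0/2,\ (4C_1U)^{-1}\}$. Then $\beta(\delta)\le\beta(\mu)$, and
$$
\frac d{dt}\mathcal E[v]+\frac\mu4a(w,w)\le C_*(U+\|\nabla u\|_\infty)\,\mathcal E[v]+C_U\big(\beta(\mu)+\mu L^2\big).
$$
Apply Grönwall's lemma. To return from $v$ to $u$, use $\|z\|^2\le C_U\mu$ and $a(u^\mu,u^\mu)\le2a(w,w)+2a(v,v)$. ∎

## 4. A Lipschitz estimate up to the shore

For $f\in L^2(\Omega)$ and a boundary component $\Gamma$, define $K_\Gamma f\in H$ by
$$
(K_\Gamma f,v)=-\int_\Omega f\psi_v\qquad(v\in H,\ \psi_v|_\Gamma=0). \tag{4.1}
$$
Taking $\psi_v\in C_c^\infty(\Omega)$ shows that $\operatorname{curl}K_\Gamma f=f$. By Rellich's theorem, $K_\Gamma:L^2\to H$ is compact.

**Proposition 9.** *Let $u\in H$ and $\operatorname{curl}u=b\omega$.*

*(a) $\|u\|_\infty\le C(\|u\|+\|\omega\|_\infty)$.*

*(b) If $\|u\|+\|\omega\|_\infty\le R$ and $R\ge1$, then $\|\nabla u\|_\infty\le CR\log(e+\|\nabla\omega\|_\infty)$.*

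We need an interior estimate and a boundary estimate. Let $\mathcal B$ be the disc with centre $x_0$ and radius $r=\frac12\min(d(x_0),\delta_0)$. On $\mathcal B$ we have $|\nabla^k\log b|\le Cr^{-k}$ for $k=1,2$. If $\operatorname{div}(bv)=0$ and $\operatorname{curl}v=f$ in $\mathcal B$, then for every $L\ge e$,
$$
\begin{aligned}
|v(x_0)|&\le C\big(r^{-1}\|v\|_{L^2(\mathcal B)}+r\|f\|_{L^\infty(\mathcal B)}\big),\\
|\nabla v(x_0)|&\le C\big(r^{-2}\|v\|_{L^2(\mathcal B)}+\|f\|_{L^\infty(\mathcal B)}\log L+rL^{-1}\|\nabla f\|_{L^\infty(\mathcal B)}\big).
\end{aligned} \tag{4.2}
$$
This is classical. After scaling to the unit disc, interior $W^{2,p}$ estimates for the stream function bound $v$, and hence $\operatorname{div}v$, in $C^{1/2}_{\rm loc}$. The second line is then the logarithmic estimate for second derivatives of the Newtonian potential [MB, Ch. 4].

For the boundary estimate, let $Q_r=\{|s-s_0|<r,\ 0<y<r\}$ with $r\le\delta_0$.

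**Lemma 10.** *If $v\in H$ and $\operatorname{curl}v=g(y)/J$ in $Q_r$, then*
$$\sup_{Q_{r/2}}\big(|v|+r|\nabla v|\big)\le C\big(r^{-1}\beta(r)^{-1/2}\|v\|+r\|g\|_\infty\big).$$

*Proof.* With $p=1/(Jc)$ and $q=J/c$, the stream function satisfies
$$
\partial_s(p\psi_s/\beta)+\partial_y(q\psi_y/\beta)=g(y),\qquad\psi(s,0)=0. \tag{4.3}
$$
Rescale lengths by $r$, divide $\beta$ by $\beta(r)$, and divide $\psi$ by $r\beta(r)$. By linearity we may then assume
$$r=1,\quad s_0=0,\quad y^\Lambda\le\beta\le1,\quad|g|\le1,\quad\int_{Q_1}|\nabla\psi|^2/\beta\le1.$$
The coefficients $p,q$ remain uniformly smooth and positive.

*Step 1: tangential derivatives.* If $\varphi(s,0)=0$, then $\varphi^2/\beta\le y\int_0^y\varphi_y^2/\beta$. Hence $\theta_\delta\varphi\to\varphi$ in the energy norm $(\int|\nabla\varphi|^2/\beta)^{1/2}$, provided this norm is finite. Every such $\varphi$ vanishing near the other three sides of $Q_1$ is therefore an admissible test function in (4.3).

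Neither $\beta$ nor $g$ depends on $s$. Take difference quotients of (4.3) in $s$, and test with a squared cutoff times the difference quotient of $\psi$. This bounds the local energy of $\psi_s$. Repeat with $\partial_s\psi,\partial_s^2\psi,\dots$ on shrinking boxes. At each stage the commutators involve only derivatives already bounded. We obtain
$$\int_{Q_{3/4}}|\nabla\partial_s^k\psi|^2/\beta\le C_k\qquad\text{for all }k.$$

*Step 2: removing the weight.* Let $Z=q\psi_y/\beta=-Jv_\tau$, and for $y\le3/4$ put
$$P_k(y)=\|Z(\cdot,y)\|_{H^k(-3/4,3/4)},\qquad M_k(y)=\frac1{B(y)}\int_0^y\beta P_k.$$
Step 1 gives $\int_0^{3/4}\beta P_k^2\le C_k$, so $M_k\le C_kB^{-1/2}$. Since
$$Z_y=g-\beta^{-1}\partial_s(p\psi_s),\qquad\psi=\int_0^y\beta Z/q,$$
we also have
$$
|P_k'|\le\|Z_y(\cdot,y)\|_{H^k}\le C_k(1+yM_{k+2}). \tag{4.4}
$$

Suppose that, for some $0<\sigma\le1/2$, we have $M_k\le C_kB^{-\sigma}$ for all $k$. Let $\eta=1/(1+\Lambda)$, so that $y\le CB^\eta$. By (2.2) and (4.4),
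$$|M_k'|=\frac\beta{B^2}\Big|\int_0^yBP_k'\Big|\le C_k\,y\beta B^{-1-\sigma}\le C_k\,\beta B^{\eta-1-\sigma}.$$
Integrating from $y$ to $3/4$ gives $M_k\le C_kB^{-\sigma'}$ for all $k$, where $\sigma'=\max(\sigma-\eta/2,0)$. After finitely many repetitions, all $M_k$ are bounded. By (4.4), so are $\|Z_y\|_{H^k}$ and $P_k$.

*Step 3: conclusion.* Sobolev embedding in $s$ now bounds $v_\tau$ and its gradient. It also gives $|\partial_s^k\psi|\le C_kB$ and $|\psi_{sy}|\le C\beta$. Since $B\le y\beta$ and $B\beta'\le\Lambda\beta^2$, the component $v_n=p\psi_s/\beta$ and its gradient are bounded too. ∎

*Proof of Proposition 9.* By homogeneity, assume $\|u\|+\|\omega\|_\infty\le1$. In case (b), put $L=e+\|\nabla\omega\|_\infty$. If $d(x_0)\ge\delta_0/8$, then (4.2) gives both bounds at $x_0$.

Otherwise let $x_0=(s_0,y_0)$ lie near $\Gamma$. Put $r_j=2^{-j}\delta_0$, and choose $N$ with $4y_0\le r_N<8y_0$. Set $g=0$ in case (a), and $g(y)=(Jb\omega)(s_0,y)$ in case (b). On $Q_{r_0}$, split $f=b\omega-g/J$ into
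$$f_j=f\mathbf 1_{Q_{r_j}\setminus Q_{r_{j+1}}}\quad(0\le j<N),\qquad f_N=f\mathbf 1_{Q_{r_N}}.$$
Then $\|f_j\|_\infty\le C$ in case (a), and $\|f_j\|_\infty\le C\min(1,Lr_j)$ in case (b).

Let $u_j=K_\Gamma f_j$. By (2.3), $\int_{Q_r}|\psi_v|\le Cr^2\beta(r)^{1/2}\|v\|$ for all $v\in H$. Hence (4.1) gives
$$\|u_j\|\le Cr_j^2\beta(r_j)^{1/2}\|f_j\|_\infty.$$
We estimate each piece at $x_0$.

* For $j<N$, the field $u_j$ is irrotational in $Q_{r_{j+1}}$. Lemma 10 and (2.1) give $|u_j(x_0)|+r_j|\nabla u_j(x_0)|\le Cr_j\|f_j\|_\infty$.
* The disc $\mathcal B$ of radius $y_0/2$ lies in $Q_{r_N}$, and $b$ is comparable to $\beta(r_N)$ there. So (4.2) gives $|u_N(x_0)|\le Cr_N$. In case (b), $|\nabla f|\le C(L+1/y_0)$ on $\mathcal B$, so also $|\nabla u_N(x_0)|\le C\log L$.
* The remainder $u-\sum_ju_j$ has norm at most $C$, and its curl is $g/J$ in $Q_{r_0}$. By Lemma 10, it and its gradient are bounded by $C$ at $x_0$.

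Finally, $\sum_jr_j\le C$ and $\sum_j\min(1,Lr_j)\le C\log L$. ∎

## 5. Proof of Theorem 2

Fix one component $\Gamma$ and write $K=K_\Gamma$.

**Lipschitz data.** For $\|\omega\|_\infty\le\|\omega_0\|_\infty$, define
$$u[\omega]=u_0+K\big(b(\omega-\omega_0)\big).$$
Its curl is $b\omega$. By Proposition 9 there is $A=A(R)$ such that
$$\|u[\omega]\|_\infty\le A,\qquad\|\nabla u[\omega]\|_\infty\le A\log(e+\|\nabla\omega\|_\infty).$$
The same proposition gives
$$\|u[\omega]-u[\omega']\|_\infty\le C\|\omega-\omega'\|_\infty. \tag{5.1}$$

Let $\mathcal S\subset C([0,T]\times\overline\Omega)$ be the nonempty compact convex set defined by
$$|\omega|\le\|\omega_0\|_\infty,\qquad e+\|\nabla\omega(t)\|_\infty\le L(t),\qquad|\partial_t\omega|\le AL(T).$$
For $\omega\in\mathcal S$, the field $u[\omega]$ is Lipschitz. It is tangent to the shore by Lemma 7. Let $\tilde\omega$ be the transport of $\omega_0$ by its flow. Then
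$$\|\nabla\tilde\omega(t)\|_\infty\le\|\nabla\omega_0\|_\infty\exp\Big(A\int_0^t\log L\Big)=\|\nabla\omega_0\|_\infty\frac{L(t)}{L(0)},$$
so $\tilde\omega\in\mathcal S$. By (5.1), the map $\omega\mapsto\tilde\omega$ is continuous. Schauder's theorem gives a fixed point. The field $u=u[\omega]$ satisfies (1.5), the last bound coming from (5.1).

For $v\in H$ we have $\omega\psi_v\in H^1(\Omega)$, and therefore
$$(\partial_tu,v)=\int b\,(u\cdot\nabla\omega)\psi_v=-\int b\omega\,u\cdot\nabla\psi_v=-(b\omega u^\perp,v).$$
This is (1.4). Taking $v=u$ in (1.4) shows that every Yudovich solution conserves energy.

**Stability.** Let $u$ be a Yudovich solution and $\bar u$ a Lipschitz solution. The field $u$ is bounded by Proposition 9, and lies in $H^1_{\rm loc}(\Omega)$. We have
$$b(\operatorname{curl}u)\,u^\perp\cdot\bar u=\operatorname{div}\big(b(u\cdot\bar u)u-\tfrac12b|u|^2\bar u\big)-b\,(u\cdot\nabla\bar u)\cdot u.$$
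The flux through $\{d=y\}$ is $O(\beta(y))$, which tends to zero. Hence $(\partial_tu,\bar u)=(u\cdot\nabla\bar u,u)$. With $w=u-\bar u$, conservation of energy now gives
$$\frac d{dt}\|w\|^2=-2(w\cdot\nabla\bar u,w)\le2\|\nabla\bar u\|_\infty\|w\|^2. \tag{5.2}$$
In particular, the Lipschitz solutions constructed for different $T$ agree.

**Approximation of bounded data.** Let $\omega_0\in L^\infty$. Let $j_\varepsilon$ be a standard even mollifier, $0<\varepsilon\le1$, and set
$$\omega_0^\varepsilon=j_\varepsilon*(\omega_0\mathbf 1_\Omega),\qquad u_0^\varepsilon=u[\omega_0^\varepsilon].$$
For $v\in H$, the function $\phi=b\psi_v\mathbf 1_\Omega$ lies in $W^{1,1}(\mathbb R^2)$, with norm at most $C\|v\|$. This follows from $\beta(0^+)=0$, $\int\beta'=1$ and the trace inequality on the curves $\{d=y\}$. Thus
$$|(u_0^\varepsilon-u_0,v)|=\Big|\int_\Omega\omega_0\,(j_\varepsilon*\phi-\phi)\Big|\le CR\varepsilon\|v\|,$$
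and so $\|u_0^\varepsilon-u_0\|\le CR\varepsilon$.

Let $u^\varepsilon$ be the Lipschitz solution with datum $u_0^\varepsilon$. It satisfies (1.5) with a constant $A$ depending only on $R$, and with $L(0)\le C_R/\varepsilon$. Choose $t_*=t_*(R)\in(0,1]$ with $C_*(e^{At_*}-1)\le1/2$. On $[0,t_*]$ we then have
$$
|u^\varepsilon|\le C_R,\qquad|\nabla u^\varepsilon|+|\partial_tu^\varepsilon|\le C_R\,\varepsilon^{-3/2},\qquad\exp\Big(C_*\int_0^{t_*}\|\nabla u^\varepsilon\|_\infty\Big)\le C_R\,\varepsilon^{-1/2}. \tag{5.3}
$$
By (5.2), any Yudovich solution with datum $u_0$ satisfies
$$\|u-u^\varepsilon\|^2\le C_R\,\varepsilon^{3/2}\qquad\text{on }[0,t_*]. \tag{5.4}$$
Letting $\varepsilon\to0$ proves uniqueness on $[0,t_*]$, and iteration proves it for all time.

For existence, note that $\partial_tu^\varepsilon$ is bounded in $H$ by (1.4). The values $u^\varepsilon(t)=u_0+K(b(\omega^\varepsilon(t)-\omega_0))$ lie in a fixed compact subset of $H$. So a subsequence converges in $C([0,T];H)$ for every $T$, while $\omega^\varepsilon$ converges weak-$*$. The limit satisfies (1.4) and $\|\omega(t)\|_\infty\le\|\omega_0\|_\infty$. ∎

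## 6. Proofs of Theorem 1 and Corollary 4

*Proof of Theorem 1.* Part (ii) follows from Proposition 8 and (1.5), since $\mathcal D(0)=0$.

For (i), put $E(t)=\mathcal E[u](t)+\mu+\beta(\mu)$. By (1.3), $E\le C_R$. We claim that for every $t_1\ge0$,
$$E(t)\le C_R\,E(t_1)^{1/8}\qquad(t_1\le t\le t_1+t_*). \tag{6.1}$$
We may assume $E(t_1)\le1$. Set $\varepsilon=E(t_1)^{1/4}$, and construct $u^\varepsilon$ as in Section 5 from the datum $u(t_1)$ at time $t_1$. This datum satisfies the same bound $R$. Then
$$\mathcal E[u^\varepsilon](t_1)\le C_R\,\varepsilon^2,\qquad\mu+\beta(\mu)\le\varepsilon^4.$$
Proposition 8 and (5.3) give
$$\mathcal E[u^\varepsilon](t)\le C_R\,\varepsilon^{-1/2}\big(\varepsilon^2+\varepsilon^4\varepsilon^{-3}\big)\le C_R\,\varepsilon^{1/2}.$$
Together with (5.4), this proves (6.1). Iterating gives $E(t)\le C_R^{8/7}E(0)^{8^{-k}}$ for $t\le kt_*$, which implies (i). ∎

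*Proof of Corollary 4.* The profiles $\beta(\cdot/h)$, $h\le1$, satisfy (B) with the same $\Lambda$. Let $u^h$ be the inviscid lake solution with datum $K(b\operatorname{curl}u_0^E)$. By Theorem 2, $u^h$ and $\omega^h$ are bounded in $W^{1,\infty}((0,T)\times\Omega)$, uniformly in $h$.

Any uniform limit of $u^h$ as $h\to0$ is divergence-free and tangent to the boundary. It transports its curl, which is initially $\operatorname{curl}u_0^E$. By uniqueness for the Euler equations, $u^h\to u^E$ uniformly. Theorem 1(ii) now gives
$$\sup_{t\le T}\|u^\mu-u^h\|^2\le C\big(\|u_0^\mu-u_0^h\|^2+\mu+\beta(\mu/h)\big)\longrightarrow0.\qquad∎$$

## 7. Proof of Theorem 3

In this section constants may depend on $b$, $u$ and $T$. Put
$$\delta=\tfrac12\delta_0\sqrt\mu,\qquad I=\int_\delta^{\delta_0}y^{\alpha-2}\,dy.$$
Then $\rho_\alpha(\mu)$ is comparable to $\mu I^{1/2}$.

**For $\alpha\ge1$, every energy solution is stress-free.** Let $v$ be a Lipschitz field with values in $H$. Use $T_\epsilon v=v+z$ in (1.2) and let $\epsilon\to0$.

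The terms containing $z$ and $\partial_tz$ tend to zero by (2.4). The nonlinear term containing $\nabla z$ tends to zero by (2.6). By (2.5), $\|\nabla z\|^2\le C\epsilon^{\alpha-1}\le C$, so
$$\int_0^t|a(u^\mu,z)|\le C\int_0^t\|\nabla u^\mu\,\mathbf 1_{d<\epsilon}\|\longrightarrow0.$$
Hence, in every case of the theorem, (3.1) holds with $v=u$.

**Upper bound.** For $w\in V$ we claim that
$$\int_\Omega d^{\alpha-1}|w|\le CI^{1/2}\big(\|w\|+\delta\|\nabla w\|\big). \tag{7.1}$$
On $\{d>\delta\}$ this is Cauchy–Schwarz. On $\{d<\delta\}$, apply $\alpha\int y^{\alpha-1}|F|\le\int y^\alpha|F_y|$ to $F=(1-\theta_{2\delta})w$. Then use Cauchy–Schwarz and $\delta^{\alpha-1}\le CI$.

Next let $\xi=\nabla\log b$, so that $\operatorname{div}u=-\xi\cdot u$ and $\operatorname{div}w=-\xi\cdot w$. The curl and divergence of $u$ are locally Lipschitz, so $u\in H^2_{\rm loc}(\Omega)$. Direct computation gives
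$$2Du:Dw=\operatorname{curl}u\operatorname{curl}w+2\,\partial_iu_j\,\partial_jw_i,$$
$$b\,\partial_iu_j\,\partial_jw_i=\operatorname{div}(b\,w\cdot\nabla u)+b\,(\nabla^2\log b)u\cdot w.$$
Integrate by parts over $\{d>y\}$. The boundary terms are bounded by $Cy^\alpha\int|w(s,y)|\,ds$. By (7.1), this tends to zero along a sequence $y\to0$. Therefore $a(u,w)=\int_\Omega\Phi\cdot w$, where
$$\Phi=-\nabla^\perp(b^2\omega)+2b\,(\nabla^2\log b)u+\lambda b\,(\xi\cdot u)\,\xi.$$

Near the shore,
$$\xi=\frac{\alpha n}d+O(1),\qquad\nabla^2\log b=-\frac{\alpha\,n\otimes n}{d^2}+O(1/d),\qquad|u_n|\le Cd.$$
Hence $|\Phi|\le Cd^{\alpha-1}$. By (7.1) and Lemma 6,
$$\mu|a(u,w)|\le\tfrac\mu2a(w,w)+C\|w\|^2+C\mu^2I.$$
With $v=u$, (3.1) becomes $\frac d{dt}\mathcal E[u]\le C\mathcal E[u]+C\mu^2I$. Grönwall's lemma gives the upper bound.

**Lower bounds.** Let $\Omega$ be the unit disc, $r=|x|$, $y=1-r$ and $b=\beta(y)$. Take $u_0=h_0(r)x^\perp$, where $h_0$ is smooth, vanishes near $r=0$, and equals $r^{-2}$ near $r=1$. This is a steady inviscid solution with $\omega_0\in C_c^\infty(\Omega)$.

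Identify $h(r)$ with the field $h(r)x^\perp$. Then
$$\|h\|^2=2\pi\int_0^1br^3h^2\,dr,\qquad a(h,h)=2\pi\int_0^1br^3h_r^2\,dr.$$
Let $\mathcal L=(br^3)^{-1}\partial_r(br^3\partial_r)$ be the self-adjoint operator associated with $-a$. For the stress-free problem, take the maximal form domain. For the no-slip problem with $\alpha<1$, impose $h(1)=0$.

Then $h(t)=e^{\mu t\mathcal L}h_0$ gives an energy solution of the corresponding type. Indeed, (1.2) is unchanged when the test field is averaged over rotations. The averaged field is azimuthal, so the nonlinear term vanishes.

Let $X=\sup_{t\le T}\|h(t)-h_0\|$. For $\varphi$ in the domain of $\mathcal L$ we have $(h(T)-h_0,\varphi)=\mu\int_0^T(h,\mathcal L\varphi)$. Hence
$$\mu T\,|(h_0,\mathcal L\varphi)|\le X\big(\|\varphi\|+\mu T\|\mathcal L\varphi\|\big). \tag{7.2}$$

First take $\varphi=\chi(y)\theta_\delta(y)/y$. Here $\chi\ge0$ is a fixed cutoff, equal to $1$ near $0$ and supported where $b=y^\alpha$ and $h_0=r^{-2}$. In that region $\mathcal Lh_0=2\alpha/(yr^3)$. So for small $\mu$,
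$$(h_0,\mathcal L\varphi)=(\mathcal Lh_0,\varphi)\ge I/C.$$
Also $|\varphi|+\mu|\mathcal L\varphi|\le Cy^{-1}\mathbf 1_{y\ge\delta/2}$, and this function has norm at most $CI^{1/2}$. By (7.2), $X\ge\mu I^{1/2}/C$. Thus $\rho_\alpha$ is optimal.

For the no-slip problem with $\alpha<1$, take instead
$$\varphi=(1-\theta_\delta)\int_0^y\frac{dy'}{br^3}.$$
This function vanishes at the shore and lies in the domain of $\mathcal L$. Its flux $br^3\varphi_y$ is bounded, equals $1$ near $y=0$, and vanishes for $y\ge\delta$. Integration by parts gives $(h_0,\mathcal L\varphi)=-2\pi+O(\delta)$. Moreover, $\|\varphi\|+\mu\|\mathcal L\varphi\|\le C\delta^{(3-\alpha)/2}$. By (7.2), $X\ge\mu^{(1+\alpha)/4}/C$. ∎

## References

[A] B. Al Taki, *Viscosity effect on the degenerate lake equations*, Nonlinear Anal. 148 (2017).

[AL] B. Al Taki, C. Lacave, *Degenerate lake equations: classical solutions and vanishing viscosity limit*, arXiv:2111.05041.

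[BGP] C. Bardos, F. Golse, L. Paillard, *The incompressible Euler limit of the Boltzmann equation with accommodation boundary condition*, arXiv:1111.0340.

[BM] D. Bresch, G. Métivier, *Global existence and uniqueness for the lake equations with vanishing topography: elliptic estimates for degenerate equations*, Nonlinearity 19 (2006).

[JNW] Q. Jiu, D. Niu, J. Wu, *Vanishing viscosity limits for the degenerate lake equations with Navier boundary conditions*, Nonlinearity 25 (2012), 641–655.

[K] T. Kato, *Remarks on zero viscosity limit for nonstationary Navier–Stokes flows with boundary*, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984.

[LNP] C. Lacave, T. Nguyen, B. Pausader, *Topography influence on the lake equations in bounded domains*, arXiv:1306.2112.

[LS] C. D. Levermore, M. Sammartino, *A shallow water model with eddy viscosity for basins with varying bottom topography*, Nonlinearity 14 (2001).

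[M] N. Masmoudi, *The Euler limit of the Navier–Stokes equations, and rotating fluids with boundary*, Arch. Ration. Mech. Anal. 142 (1998).

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[MM] Y. Maekawa, A. Mazzucato, *The inviscid limit and boundary layers for Navier–Stokes flows*, arXiv:1610.05372.

[N] J. A. Nitsche, *On Korn's second inequality*, RAIRO Anal. Numér. 15 (1981).

[VY] A. Vasseur, J. Yang, *Layer separation of the 3D incompressible Navier–Stokes equation in a bounded domain*, arXiv:2303.05236.
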